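# ARRHENIUS BOUNDS FOR THE FAST RELAXATION IN THE POTTS FULLY FRUSTRATED MODEL

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Potts fully frustrated model couples Potts variables to frustrated Ising spins. Simulations with $q=4$ states indicated that, once the Potts variables order, the Ising spins relax with an Arrhenius law, like the $\beta$-process of a glass. We prove Arrhenius behavior on the square lattice for every even $q$ and all sufficiently low temperatures, for single-site dynamics in the thermodynamic limit. The Potts variables are frozen, the Ising spins remain disordered, and their relaxation time lies between two Arrhenius laws, with activation energy at most $4qJ$. For $q=2$, and for every even $q$ on the kagome lattice, we prove exponential relaxation of the Ising spins at every temperature.

## 1. INTRODUCTION

In many glassforming liquids a secondary relaxation separates from the structural one on cooling, and persists in the glass with an Arrhenius law [1,2]. Franzese [3] found numerically an analogue of this $\alpha$-$\beta$ bifurcation in the Potts fully frustrated (PFF) model [4]. His data, for $q=4$ and linear sizes up to 120, show Arrhenius behavior of the Ising relaxation time below the Potts transition temperature $T_p$.

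Such data cannot exclude Ising order, or a faster growth of the relaxation time, at lower temperature. Here we exclude both at sufficiently low temperature, for every even $q$.

Sec. 2 states the results and treats the equilibrium state. Sec. 3 derives the relaxation time from it. Sec. 4 discusses what remains open.

### 1.1 Relaxation In Frustrated Spin Models

For $q=2$ the PFF model is Villain's Ising model [5], whose statics are exactly solved [5,6]. Its dynamics have been studied by simulation and scaling [7–9]. Ref. [7] reported stretched exponentials. Ref. [8] proposed instead an exponential with logarithmic corrections, and an activation energy close to $4J$.

Rigorous results exist for a few isolated frustrated plaquettes and for weakly coupled squares [10]. Secondary processes have also been derived in mean field [11]. We know of no earlier proof of an Arrhenius upper bound for the PFF model, even for $q=2$.

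We start from the clusters of Kandel, Ben-Av and Domany [12], which for $q=2$ are unbranched lines [13]. Such a line can be reversed one spin at a time across a bounded barrier, and the method of canonical paths [14] turns this into a bound on the relaxation time.

For $q>2$, Potts defects glue the lines together. Their density has the same order as that of the thermal cuts which keep the lines finite, so low temperature alone does not make them negligible. The main step is to show that almost every defect glues a line to itself.

## 2. THE SPIN MODEL

Take a periodic square lattice of $N=L^2$ sites, with $L$ a power of 2. A configuration $\zeta$ assigns to each site $S_i=\pm1$ and $\sigma_i\in\mathbb Z_s$. With $q=2s$, the Hamiltonian is

$$H=-qJ\sum_{\langle ij\rangle}\delta_{\sigma_i\sigma_j}\,b_{ij}(S),\qquad b_{ij}(S)=\tfrac12(1+\epsilon_{ij}S_iS_j).$$

Here $\epsilon_{ij}=-1$ on the horizontal bonds of odd rows and $+1$ elsewhere. A bond is *satisfied* if $b_{ij}=1$, so each plaquette has one or three satisfied bonds. We write $\mu$ for the Gibbs measure and set

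$$w=e^{qJ/k_BT},\qquad y=w^{-2}.$$

At unit rate, each site proposes a uniformly chosen state, which is accepted by the Metropolis rule. The evolution operator $P_t$ has the Dirichlet form

$$\mathcal E(F)=\frac1q\sum_{\{\zeta,\zeta'\}}\min\{\mu(\zeta),\mu(\zeta')\}\,|F(\zeta)-F(\zeta')|^2,$$

where the sum runs over pairs differing at one site. In equilibrium we consider

$$f_S(t)=\langle S_0(t)S_0(0)\rangle,\qquad f_\sigma(t)=\langle e^{2\pi i[\sigma_0(t)-\sigma_0(0)]/s}\rangle,$$

and the function measured in Ref. [3],

$$f_\chi(t)=\frac{\chi(t)-\chi(\infty)}{\chi(0)-\chi(\infty)},\qquad \chi(t)=\frac1N\Big\langle\Big[\sum_iS_i(t)S_i(0)\Big]^2\Big\rangle .$$

We let $L\to\infty$ along any subsequence on which the correlations converge, and then define $\tau_S=\int_0^\infty f_S\,dt$ and $\tau_\chi=\int_0^\infty f_\chi\,dt$. Positive constants $c,C$ may depend on $q$, but never on $T$ or $L$.

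**Theorem 1.** *For every even $q$ there is $T_0>0$ such that, for $0<T<T_0$:*

*(a) The Potts variables are frozen: $f_\sigma(t)\ge1-Cw^{-2}$ for all $t$.*

*(b) The Ising spins are disordered: $|\langle S_0S_x\rangle|\le Ce^{-|x|/(8w^2)}$.*

*(c) The Ising relaxation times satisfy*

$$c\,\exp\Big(\frac{qJ}{140\,k_BT}\Big)\le\tau_\chi\le\frac{\tau_S}2\le C\exp\Big(\frac{4qJ}{k_BT}\Big).$$

**Theorem 2.** *Let $q=2$. At every $T>0$ and for large $L$, every real $F$ that is odd under $S\to-S$ satisfies $\langle FP_tF\rangle\le e^{-t/\tau}\langle F^2\rangle$, with $\tau=Cw^4$. On a periodic kagome lattice with all triangles frustrated, the same holds for every even $q$, with $\tau=Cw^6$.*

Until Sec. 3.3, $w$ is large, and $L$ is large depending on $w$.

### 2.1 Contours And Clusters

**Chessboard estimate.** The measure $\mu$ is reflection positive in every row and column of sites. Tile the lattice by $R\times R$ blocks, with $2R$ dividing $L$. For an event $E$ in one block, let $\mathfrak z(E)^{N/R^2}$ be the probability that $E$ occurs together with all its images under repeated reflection in the block sides. For events in distinct blocks [15],

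$$\mu\Big(\bigcap_jE_j\Big)\le\prod_j\mathfrak z(E_j).\tag{1}$$

Call a plaquette *perfect* if $\sigma$ is constant on it and three of its bonds are satisfied. A block is perfect if all its plaquettes are.

If no plaquette is perfect, at most $N$ bonds contribute to $H$, against $3N/2$ in a ground state. Eq. (1) with $R=1$ therefore gives

$$\mu(j\text{ given plaquettes are imperfect})\le(q/\sqrt w)^j.\tag{2}$$

**Polymers.** Group the bonds with $\sigma_i\ne\sigma_j$ into *contours*, two bonds being adjacent if they share a plaquette. By (2), with probability tending to 1 every contour has fewer than $L/2$ bonds. We condition on this event.

Each contour then has an exterior and one or more interior components. Moreover $\sigma=\sigma_*+\sum g$, with a constant $\sigma_*$ and one function $g$ per contour. This function vanishes on the exterior and jumps exactly across that contour.

A *polymer* $\gamma=(g,h)$ consists of such a $g$ and a function $h=\pm1$ that equals 1 on the exterior and is constant on each interior component. Its length $|\gamma|\ge4$ is the number of bonds in the contour. Its *support* is the set of their endpoints.

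At most $D^n$ polymers of length $n$ contain a given site in their support, where $D=D(q)$. A polymer of length 4 surrounds one site and is called a *vacancy*.

Let $b_\gamma(S)$ count the satisfied bonds of the contour, and define

$$z_\gamma(S)=\Big[\sum_{h'}w^{b_\gamma(h'S)}\Big]^{-1},$$

where $h'$ runs over all possible sign functions for that contour. The mean of $b_\gamma(h'S)$ over $h'$ is $|\gamma|/2$. Hence

$$z_\gamma(S)\le w^{-|\gamma|/2},\qquad z_\gamma(S)\le w^{-b_\gamma(S)}.\tag{3}$$

Consider auxiliary spins $\hat S$ and a family $\Gamma$ of polymers whose contours share no plaquette. Give them the weight

$$w^{\sum b_{ij}(\hat S)}\prod_{\gamma\in\Gamma}z_\gamma(\hat S),$$

and set $S=\hat S\prod_\Gamma h$. Summing over the functions $h$ at fixed $(S,\sigma)$ cancels the factors on the contour bonds and returns the Gibbs weight.

**Strands and segments.** Shade the plaquettes as a checkerboard. On each shaded plaquette with three bonds satisfied by $\hat S$, draw the two that are parallel. Every site lies in two shaded plaquettes, so the drawn bonds form paths and cycles, which we call *strands*.

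Now mark each shaded plaquette independently with probability $y$, and erase the bonds of the marked ones. Let $\omega$ be the remaining bonds. Its components, including isolated sites, are the *segments*.

The joint law $\pi$ of $\xi=(\hat S,\omega,\Gamma,\sigma_*)$ requires the bonds of $\omega$ to be satisfied. It has a factor $w^3-w$ for each occupied shaded plaquette, $w$ for each empty one, and $z_\gamma$ for each polymer. Its marginal on $\zeta$ is the conditioned $\mu$, which is at most $2\mu$. We write $\pi[X;E]$ for the expectation of $X\mathbf 1_E$.

**The cluster.** Fix an integer $m$, to be chosen independently of $T$. A site is *folded* on its strand, or on its segment, if its four neighbors lie within $m$ steps along it. Otherwise it is *exposed*. A vacancy is *inert* if its center is folded on its segment. All other polymers are *active*.

Join any two segments that meet the support of a common active polymer of $\Gamma$. Let $K$ be the resulting cluster of the origin, which is a connected set of sites. Let $\mathcal A$ be its family of active polymers and $k$ its number of segments. With $\ell=\sum_{\mathcal A}|\gamma|$, we have $k\le1+2\ell$.

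Every support in $\Gamma$ lies entirely inside or outside $K$. Reversing $\hat S$ on $K$ is therefore an involution $\xi\mapsto\xi^K$ that preserves $\pi$ and $K$, and reverses $S$ on $K$.

### 2.2 The Ground States And The Spanning Trees

The centers of the unshaded plaquettes form a square lattice $\mathbb L$ of spacing 2 together with its dual. Each shaded plaquette is crossed by one edge of each lattice. In a ground state, keep the edge parallel to the two drawn bonds. The strands are then the interfaces between primal and dual clusters.

A contractible closed interface encloses the vertices, edges and faces of a filled connected cluster. By Euler's formula their total number is odd. The interface thus surrounds an odd number of frustrated plaquettes, and its bonds cannot all be satisfied.

Hence *every closed strand winds around the torus* [13]. This holds in any configuration, since we may complete the empty plaquettes arbitrarily when counting the area.

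By a *conditioned tree* in a box of $\mathbb L$ we mean the uniform spanning tree of a larger grid graph, given its edges outside the box.

**Lemma 1.** *Let $E$ require its block to be perfect. The images of $E$ fall into four classes under translations by $2R$. Suppose that an image of class $j$ implies an event about the edges in its block that has probability at most $\delta_j$ for every conditioned tree. Then $\mathfrak z(E)\le(\delta_1\delta_2\delta_3\delta_4)^{1/4}+o(1)$ as $L\to\infty$.*

*Proof.* If all images occur, the configuration is a ground state. It suffices to bound the fraction of ground states with this property.

Cut $\mathbb L$ open into a planar grid. Since no strand is a contractible cycle, the kept edges form a forest in which every component touches the boundary. Adding boundary edges completes it to a spanning tree. This map is at most $e^{O(L)}$ to one, because only $O(L)$ edges change and there are only $O(L)$ strands, each with two choices of sign.

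Every domino tiling of the $L\times L$ square gives a ground state. By the correspondence between trees and tilings, their number agrees with the number of spanning trees up to a factor $e^{o(L^2)}$ [16].

The fraction is therefore at most $e^{o(L^2)}$ times the probability, in a uniform spanning tree, of the edge events in all blocks away from the boundary. Conditioning on one block after another completes the proof. ∎

We need three properties of spanning trees.

**(T1)** *Any two conditioned trees can be coupled so that an edge at distance $\rho$ from the boundary of the box differs with probability $O(\rho^{-2})$.*

Both lie stochastically between the wired and free trees of the box, whose edge probabilities are effective resistances [17]. Use the dipole potential, cut off at distance $\rho$, as a trial function. It shows that the wired resistance is at least $\frac12-O(\rho^{-2})$. By planar duality the free resistance is at most $\frac12+O(\rho^{-2})$. Now couple both trees to the wired one. The statement extends to mixtures and limits, including the tree of the whole plane.

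**(T2)** *In the tree of the whole plane, a given site is exposed with probability at most $Cm^{-1/8}$.*

The tree distance between neighboring vertices exceeds $t$ with probability at most $Ct^{-1/4}$ [18], and the dual tree has the same law. At a shaded plaquette, the absent edge closes a cycle with the tree path between its ends. Between its two passages through that plaquette, the strand stays inside this cycle. If the cycle has length at most $t$, this takes at most $Ct^2$ steps. Apply this to both shaded plaquettes at the site, with $t=c\sqrt m$.

**(T3)** *Take the tree in a disc of radius $10r$ with one wired and one free boundary arc. For any $a,\delta>0$ there is $\eta>0$ such that, for large $r$ and with probability at least $1-\delta$, every piece of the interface of diameter at least $ar$ has at least $\eta r^2$ sites.*

The rescaled interface converges in law, uniformly up to parametrization, to the continuous and reversible curve $\mathrm{SLE}_8$ [19].

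Fix a time interval of this curve. Its hull grows strictly, so it avoids the trace preceding the interval at an open dense set of times in the interval. By reversibility the same holds for the trace following the interval. Some ball is therefore visited only during the interval.

Divide time into finitely many intervals, so short that every piece of diameter $a/2$ contains one of them. The smallest of the corresponding balls has positive radius almost surely. The lattice curve visits every site of the disc, so each long lattice piece fills a slightly smaller ball. This gives (T3).

**Lemma 2.** *For every $\varepsilon\in(0,1)$ there are $m,M,c,C$ such that, at low $T$ and for every $n$, the following event $G_n$ has $\pi$-probability at least $1-Ce^{-cn}$. Every connected set of at most $n$ sites that contains the origin and is a union of $k$ pieces of strands has at most $\varepsilon n+Mk$ sites exposed on their strands.*

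*Proof.* Divide the lattice into cells $Q$ of side $r\ge2m$, with $r$ a power of 2. Let $Q^+$ be the concentric square of side $3r$, and associate with $Q$ the concentric block of side $R=8r$. On a perfect block $\hat S=\pm S$, so the strands there are determined by $\zeta$.

We distinguish three kinds of bad cell:

- *Defective:* the block is imperfect.
- *Exposed:* the block is perfect, and $Q$ has more than $\varepsilon'r^2$ exposed sites.
- *Thin:* the block is perfect, and $Q^+$ contains a strand piece of diameter at least $r$ with fewer than $\eta r^2$ sites.

Couple a conditioned tree in the block to the tree of (T3). By (T1), the mean number of differing edges near $Q^+$ is bounded independently of $r$. If at most $j$ edges differ, a piece of diameter $r$ contains a piece of the second interface of diameter at least $(r-2j)/(2j+1)$. Markov's inequality, (T3) and Lemma 1 thus make $\mathfrak z(\text{thin})$ as small as we wish, for small $\eta$ and all large $r$.

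Fix such an $\eta<1$ and put $\varepsilon'=\varepsilon\eta/36$. By (T1), (T2) and Markov's inequality, a cell is exposed in a conditioned tree with probability at most $C(m^{-1/8}+m^2/r^2)/\varepsilon'$. Choosing $m$ and then $r$ large makes $\mathfrak z(\text{exposed})$ as small as we wish.

For defective cells, Eq. (2) supplies a factor $R^2q/\sqrt w$ per block in place of $\mathfrak z$. We choose $w$ last.

The blocks belong to 64 tilings, and at most $16^p$ connected sets of $p$ cells contain the origin. By (1), the probability that one of these sets has at least $\theta p$ bad cells of a given kind is at most $32^p\mathfrak z^{\theta p/64}$. We make this at most $e^{-p}$, taking $\theta=1/4$ for thin cells and $\theta=\varepsilon'/2$ for each other kind. With probability at least $1-Ce^{-cn}$, these proportions are respected whenever $p\ge\varepsilon n/r^2$.

Now let a set as in the statement meet $p$ cells. If $pr^2<\varepsilon n$, there is nothing to prove. Otherwise at least $p/2$ of these cells are neither thin nor defective.

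Pieces of diameter below $2r$, in the maximum norm, meet at most $9k$ cells in total. If such a good cell $Q$ meets a longer piece, the set has at least $\eta r^2$ sites in $Q^+$. Each site lies in nine squares $Q^+$, so

$$p/2\le9k+9n/(\eta r^2).$$

The number of exposed sites is at most $2\varepsilon'pr^2\le\varepsilon n+r^2k$. ∎

### 2.3 The Absence Of Ising Order

Say that $K$ is in *class* $i\ge1$ if $(i-1)w^2<|K|\le iw^2$. Put

$$B=32D^4,\qquad \Psi=\prod_{\gamma\in\mathcal A}Bw^{(|\gamma|-4)/3}.$$

**Lemma 3.** *There is $m=m(q)$ such that, at low $T$,*

$$\pi[\,2^\ell\Psi;\ \text{class }i\,]\le Ce^{-i/8}.\tag{4}$$

*Proof.* Let $B'=200^4B$ and $\phi_\gamma=B'w^{2(|\gamma|-4)/5}$. Take $m$ from Lemma 2, with $\varepsilon=1/(16D^4B')$.

Condition on $\hat S$. Let $\mathcal D$ record $K$, $\mathcal A$ and the marks on the $p$ shaded plaquettes meeting $K$. Then $p\ge|K|/2$. The number $u$ of marked ones is at most $2k$, since each accounts for an end of a segment. Deleting polymers preserves compatibility, so (3) gives

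$$\pi(\mathcal D\mid\hat S)\le y^u(1-y)^{p-u}\prod_{\mathcal A}w^{-|\gamma|/2}.$$

Compare this with an independent model $\nu$ on the same strands. In it, marks have probability $y/2$, and each polymer is present with odds $a_\gamma=w^{-|\gamma|/2}\phi_\gamma$, overlaps being allowed. The record $\mathcal D$ determines which possible polymers meeting $K$ are active. Hence

$$\nu(\mathcal D)\ge(y/2)^u(1-y/2)^{p-u}\,e^{-\Sigma}\prod_{\mathcal A}a_\gamma,$$

where $\Sigma$ is the sum of $a_\gamma$ over all those active polymers. Dividing, and using $(1-y)/(1-y/2)\le e^{-y/2}$, we obtain

$$\pi(\mathcal D\mid\hat S)\prod_{\mathcal A}\phi_\gamma\le9^k\,e^{-y|K|/4+\Sigma}\,\nu(\mathcal D).\tag{5}$$

An active vacancy meeting $K$ has in its support a site of $K$ exposed on its segment. This site is the center if the center belongs to $K$, and a neighbor of the center otherwise. Also, a site that is folded on its strand but exposed on its segment is one of the $m$ sites nearest an end of the segment.

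Thus, in class $i$ and on $G_n$ with $n=iw^2$,

$$\Sigma\le D^4B'y\,[\varepsilon n+(M+2m)k]+B'yn\sum_{j\ge5}D^jw^{-(j-4)/10}\le\frac i8+k\ln\frac{10}9$$

for large $w$. Outside $G_n$ we still have $\Sigma\le Ci$.

Sum (5) over $\mathcal D$, use $\sum\nu(\mathcal D)\le1$, and average over $\hat S$. This gives

$$\pi\Big[10^{-k}\prod_{\mathcal A}\phi_\gamma;\ \text{class }i\Big]\le2e^{-i/8}+Ce^{Ci-ciw^2}\le Ce^{-i/8}.$$

Finally, $10^k\le10\cdot100^\ell$, and $\phi_\gamma\ge200^{|\gamma|}Bw^{(|\gamma|-4)/3}$ once $w^{1/15}\ge200$. ∎

The involution $\xi\mapsto\xi^K$ shows that $|\pi[S_0S_x]|\le\pi(x\in K)$. Since $K$ is connected and $2^\ell\Psi\ge1$, summing (4) over $i\ge|x|/w^2$ proves Theorem 1(b).

## 3. THE $\beta$-RELAXATION

We first relate the two Ising relaxation functions. Let $O_t=N^{-1}\sum_iS_i(t)S_i(0)$. By Theorem 1(b), $\chi(\infty)/N\to0$, so $f_\chi(t)=\lim\langle O_t^2\rangle$.

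At fixed $t$, a chain of successive updates links a site to distance $\rho$ with probability at most $(Ct)^\rho/\rho!$. The variance of $O_t$ given the initial state is therefore $O(1/N)$. The square of its conditional mean is at most $N^{-1}\sum_i(P_tS_i)^2$. All sites are equivalent under translations and gauge transformations. Using Jensen's inequality for the lower bound, we conclude that

$$f_S(t)^2\le f_\chi(t)\le f_S(2t).\tag{6}$$

In particular $\tau_\chi\le\tau_S/2$.

### 3.1 The Upper Bound

We regard a real function $F$ of $\zeta$ as a function of $\xi$, and use two kinds of move. The first removes a polymer, $\xi\to\xi\setminus\gamma$. The second, $\xi\to\xi^A$, reverses $\hat S$ on a *free* segment $A$, meaning one that is a path and meets no active polymer of $\Gamma$. The second move preserves $\pi$.

**Lemma 4.** *For every $F$ and $n$,*

$$\sum_\gamma w^{-(|\gamma|-4)/3}\,\pi\big[(F(\xi)-F(\xi\setminus\gamma))^2;\ \gamma\in\Gamma\big]\le Cw^2\,\mathcal E(F),\tag{7}$$

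$$\pi\Big[\sum_{A\text{ free},\ |A|\le n}(F(\xi)-F(\xi^A))^2\Big]\le Cnw^2\,\mathcal E(F).\tag{8}$$

*Proof.* We replace each move by a sequence of single-site changes. The Cauchy–Schwarz inequality costs a factor equal to their number. It remains to compare the total weight routed through a pair $\{\zeta,\zeta'\}$ with $\min\{\mu(\zeta),\mu(\zeta')\}$.

*Eq. (7).* Let the smallest rectangle containing the interior of $\gamma$ have sides $a\le b$. Each of its rows and columns crosses the contour at least twice, so $a\le|\gamma|/4$. Undo $(g,h)$ site by site, sweeping along lines of length $a$. This takes at most $|\gamma|^2$ changes.

Let $\zeta_0$ be the final configuration. An intermediate configuration $\zeta$ can lose energy contributions of $\zeta_0$ in two places only. These are the $b_\gamma$ contour bonds satisfied in $\zeta_0$, and at most $a+1$ bonds along the front of the sweep. Hence

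$$\mu(\zeta)\ge w^{-b_\gamma-|\gamma|/4-1}\mu(\zeta_0).$$

By the second bound in (3), the states $\xi$ that lead to $\zeta_0$ on removal of $\gamma$ have total weight at most $2w^{-b_\gamma}\mu(\zeta_0)$. This is at most $2w^{|\gamma|/4+1}\mu(\zeta)$.

The polymer and the single-site change determine $\zeta_0$. A given site lies in the rectangles of at most $Cj^2D^j$ polymers of length $j$. The left side of (7) is therefore at most

$$C\sum_{j\ge4}j^4D^jw^{j/4+1-(j-4)/3}\,\mathcal E(F)\le Cw^2\,\mathcal E(F).$$

*Eq. (8).* List the sites of $A$ in order as $x_1,x_2,\dots$. The only polymers of $\Gamma$ meeting $A$ are inert vacancies with support in $A$. For each $j$ in turn:

1. Remove, one by one, the vacancies whose support contains $x_j$.
2. Reverse $\hat S$ at $x_j$. Restore $\omega$ on the shaded plaquette of $x_{j-1}x_j$, and empty the one of $x_jx_{j+1}$, whenever these bonds exist.
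3. Put back, one by one, the vacancies whose support is now entirely reversed.

This takes at most $3n$ single-site changes of $\zeta$.

At any stage at most one plaquette has been emptied, which changes the weight by $w/(w^3-w)\ge w^{-2}$. The vacancies present have their original factors $z_\gamma$, and the absent ones had $z_\gamma\le1$. Every intermediate state thus has weight at least $w^{-2}\pi(\xi)$.

Now suppose we know the site being changed and the extended state just before or just after the change. The site $x_j$, the emptied plaquette and all missing vacancies lie within distance $m+3$. A number of choices depending only on $m$ and $q$ therefore recovers $\omega$, $\Gamma$, $A$ and the reversed part of $A$, and hence $\xi$. The weight routed through $\{\zeta,\zeta'\}$ is at most $Cw^2\min\{\mu(\zeta),\mu(\zeta')\}$. ∎

We now reverse the whole cluster. Suppose $|K|<L$, so that none of its segments is a cycle. To pass from $\xi$ to $\xi^K$, remove the polymers of $\mathcal A$, reverse the segments, and put the polymers back in the opposite order. The orderings of polymers and of segments are fixed in advance.

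Let $\Delta(\xi)$ be the sum of the absolute increments $|\delta F|$ over the removals and reversals. The reinsertions for $\xi$ are the removals for $\xi^K$ run backwards. Hence

$$\big|\pi[S_0F;\,|K|<L]\big|=\tfrac12\big|\pi[S_0(F(\xi)-F(\xi^K));\,|K|<L]\big|\le\pi[\Delta;\,|K|<L].$$

The sum $\Delta$ has $|\mathcal A|+k\le2^\ell$ terms. With $|K|<L$ understood, Cauchy–Schwarz gives

$$\pi[\Delta;\ \text{class }i]^2\le\pi[2^\ell\Psi;\ \text{class }i]\;\pi\Big[\Psi^{-1}\sum(\delta F)^2;\ \text{class }i\Big].\tag{9}$$

To bound the last factor, fix an intermediate state $\xi'$ and its next move. The initial state is determined by the family $\mathcal A'$ of polymers already removed. Indeed, this family determines $K$, and the ordering then determines which segments have been reversed.

Put $c_\gamma=w^{-|\gamma|/2}/B$. By (3),

$$\Psi^{-1}\pi(\xi)\le\pi(\xi')\prod_{\mathcal A'}c_\gamma.$$

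If the next move removes $\gamma$, the right side gains the further factor $w^{-(|\gamma|-4)/3}$ required in (7).

To sum over $\mathcal A'$, add to $\xi'$ each absent active polymer independently with odds $c_\gamma$. Consider the event that the added polymers in the cluster of the origin are exactly $\mathcal A'$. In class $i$, the sum of $c_\gamma$ over all polymers meeting $K$ is at most $2D^4y|K|/B\le i/16$. The event therefore has probability at least $e^{-i/16}\prod_{\mathcal A'}c_\gamma$. These events are disjoint, so

$$\sum_{\mathcal A'}\prod_{\mathcal A'}c_\gamma\le e^{i/16}.$$

By Lemma 4 with $n=iw^2$, the last factor in (9) is at most $Ci\,e^{i/16}w^4\mathcal E(F)$. Together with (4), this makes the sum over $i$ converge. Since $\pi(|K|\ge L)\to0$, we obtain

$$|\langle S_0F\rangle|\le Cw^2\sqrt{\mathcal E(F)}+o(1)\max|F|.\tag{10}$$

Choose $F=\int_0^tP_uS_0\,du$, and let $I=\int_0^tf_S(u)\,du$. Then $\langle S_0F\rangle=I$, $\max|F|\le t$, and $\mathcal E(F)=\langle F(S_0-P_tS_0)\rangle\le I$. Letting $L\to\infty$ in (10) gives $I\le Cw^4$ for every $t$. This is the upper bound in Theorem 1(c).

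### 3.2 The Frozen Variables And The Lower Bound

Let $U=\sum_{x\in X}u_x$, where either $u_x=S_x$ or $u_x=e^{2\pi i\sigma_x/s}$. Let $f$ be the corresponding autocorrelation. We have $\mathcal E(U)\le2|X|$. The Cauchy–Schwarz inequality and $e^{-\lambda t}\ge1-\lambda t$ give

$$|X|^2f(t)\ge\langle\bar UP_tU\rangle\ge\langle|U|^2\rangle-2t|X|.\tag{11}$$

By (3), the probability that some polymer surrounds a given site is at most $C\sum_{j\ge4}j^2D^jw^{-j/2}\le Cw^{-2}$. Otherwise that site has $\sigma=\sigma_*$. Taking $X$ to be the whole lattice in (11), and letting $L\to\infty$, proves Theorem 1(a).

For the Ising spins we use the exact solution for $q=2$ [6]. As $T\to0$, the correlation between sites of $(2\mathbb Z)^2$ tends, in our gauge, to the square of the critical ferromagnetic Ising correlation. In particular this limit is at least $c(1+|u-v|)^{-1/2}$. We transfer this bound to all $q$, up to distance $d=w^{1/70}$.

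For this subsection only, take $m=\lfloor d^{16}\rfloor$. Take a block centered at the origin, whose side $R$ is a power of 2 between $d^{17}$ and $2d^{17}$. Let $X=(2\mathbb Z)^2\cap[-d,d]^2$, and join $u,v\in X$ by a shortest lattice path.

Suppose the block is perfect and all sites of this path are folded. Then $u$ and $v$ are joined by a strand within distance $m+d$ of the origin, and $S_uS_v$ is the product of the signs $\epsilon_{ij}$ along it.

For the image of the path in class $j$, let $p_j^\pm$ be the probability, in the tree of the whole plane, that all its sites are folded and this product is $\pm1$. By (T2),

$$1-C/d\le p_j^++p_j^-\le1.$$

By (T1), passing to any conditioned tree changes these probabilities by at most $Cm^2/R^2\le C/d$.

Apply Lemma 1 to the event that the block is perfect and $S_uS_v=\pm1$, with $\delta_j=p_j^\pm+C/d$. By (2), the block is imperfect with probability at most $R^2q/\sqrt w\le C/d$. Let $\bar p^\pm$ be the arithmetic mean of the four $p_j^\pm$. Bounding the geometric mean by the arithmetic mean gives

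$$\mu(S_uS_v=\pm1)\le\bar p^\pm+C/d.$$

Using both signs, we find

$$|\langle S_uS_v\rangle-(\bar p^+-\bar p^-)|\le C/d.$$

At fixed $d$, the same estimate holds with the same $\bar p^\pm$ for $q=2$ and every larger $w$. Comparison with the exact solution gives $\langle S_uS_v\rangle\ge cd^{-1/2}$ for all $u,v\in X$.

Eq. (11) now yields $f_S(t)\ge cd^{-1/2}-Ct/d^2$. Thus $f_S(t)\ge c'd^{-1/2}$ up to times of order $d^{3/2}$. By (6),

$$\tau_\chi\ge cd^{1/2}=cw^{1/140}.$$

This completes the proof of Theorem 1.

### 3.3 Two Cases At Every Temperature

**The square lattice with $q=2$.** There are no polymers. Given $S$, some segment is a cycle with probability at most $N(1-y)^{L/2}$, which is below $1/2$ for large $L$.

Given $\omega$, the segments carry independent uniform signs, and an odd $F$ has mean zero. The Poincaré inequality for independent signs gives

$$\langle F^2\rangle\le2\pi[F^2;\ \text{no cycle}]\le\tfrac12\pi\Big[\sum_A(F(\xi)-F(\xi^A))^2;\ \text{no cycle}\Big].$$

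Repeat the proof of (8), keeping the factor $|A|$. At the step that reverses $x_j$, this factor is at most the total size of the current segments that meet the two shaded plaquettes at $x_j$.

Given any spin configuration, the shaded plaquettes are independently empty with probability at least $y$. A segment uses each plaquette at most twice, so this total size has conditional mean at most $Cw^2$. Hence $\langle F^2\rangle\le Cw^4\mathcal E(F)$. Since $P_t$ preserves oddness, the first statement of Theorem 2 follows.

**The kagome lattice.** Fix $\sigma$. The Ising weight of a triangle is:

- $1+\frac12(w^2-1)\sum_eb_e$ if its three Potts states agree, since then $\sum_eb_e$ is 0 or 2;
- $1+(w-1)b_e$ if they agree only across the bond $e$;
- $1$ if they all differ.

Expanding these weights, each triangle is empty or carries one satisfied bond. Emptying it costs a factor at most $w^2$, and given the spins it is empty with probability at least $y$. Each site lies in two triangles, so the clusters are again paths and cycles.

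The preceding argument applies, except that cycles are kept. To reverse a cycle we also empty the triangle of its closing bond, at a further cost $w^2$. That triangle is recovered by following the reversed arc to its other end. Thus $\langle F^2\rangle\le Cw^6\mathcal E(F)$ for each fixed $\sigma$, using only Ising flips. Averaging over $\sigma$ completes the proof of Theorem 2.

## 4. CONCLUSION AND PERSPECTIVES

At low temperature the PFF model has an arrested slow process and an activated fast one. The Arrhenius behavior seen for $q=4$ in Ref. [3] holds for every even $q$, in the sense that $k_BT\ln\tau_\chi$ stays between two positive constants as $T\to0$. A Vogel–Tammann–Fulcher divergence in this regime, or growth like $\exp(C/T^2)$, is impossible for the fast process.

Theorem 2 goes further in two cases. For $q=2$, neither a stretched exponential [7] nor the form $e^{-t/(\tau\ln t)}$ [8] can be the long-time law at any positive temperature. On the kagome lattice the fast time stays finite through any transition of the Potts variables.

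Three questions remain open. The first is the exact activation energy. Neither constant in Theorem 1(c) is expected to be sharp, and for $q=2$ Theorem 2 gives $8J$ where scaling predicts $4J$ [8]. The second is the range from $T_0$ up to and above $T_p$ on the square lattice with $q\ge4$, including the non-Arrhenius regime of Ref. [3], which our proof does not cover. The third is the disordered version of the model, where unfrustrated plaquettes make the clusters branch.
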